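\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\GW}{{\tt GW}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{{\rm err}}
\begin{document}
\title{{\bf Strong approximation for critically biased random walks on Galton-Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T$ be a supercritical Galton-Watson tree whose offspring variable $d$ has mean $m$ and finite variance, and let $\{X_n\}$ be the $m$-biased random walk on $\T$. The distance $|X_n|$ to the root is known to satisfy a quenched invariance principle, with reflected Brownian motion as the limit. We determine, up to logarithmic factors, how closely the two processes can be coupled. If $EH(d)<\infty$, with $H(x)/x^2$ nondecreasing, then for almost every infinite tree the error up to time $n$ can be made $O(H^{-1}(n)\log^\kappa n)$. If $EH(d)=\infty$, it cannot be made $O(H^{-1}(n)/\log^{10}n)$. In particular, $p$ moments give the error $n^{1/p+o(1)}$, and a polylogarithmic error is possible exactly when $d$ has a stretched exponential moment. The proof is a dyadic coupling, based on a Harnack inequality for the law of the whole sequence of future heights.
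\end{abstract}

\section{Introduction and statement of results}

Let $\T$ be a Galton-Watson tree with root $o$ and law $\GW$. We write $d_v$ for the number of children of $v$, and $|v|$ for its level, that is, its distance to $o$. With $d$ denoting a variable with the offspring distribution, we assume that $m=Ed>1$ and $Ed^2<\infty$. Leaves are allowed, and ``almost every infinite tree'' refers to $\GW$ conditioned on survival.

The $\lambda$-biased random walk $\{X_n\}$ starts at $o$. From $v\ne o$ it steps to the parent with probability $\lambda/(\lambda+d_v)$ and to each child with probability $1/(\lambda+d_v)$. From $o$ it steps to a uniformly chosen child. Lyons \cite{Ly} showed that the walk is transient for $\lambda<m$ and recurrent for $\lambda\ge m$. In this paper $\lambda=m$. Put
$$\sigma^2=\frac{m(m-1)}{E[d(d-1)]}\,,$$
and let $B$ be a standard Brownian motion. For almost every infinite tree, $\{|X_{\lfloor ns\rfloor}|/\sqrt n\}_{s\ge0}$ converges in law to $\{\sigma|B_s|\}_{s\geq 0}$. This was proved
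\begin{itemize}
\item by Peres and Zeitouni \cite{PZ}, when $d\ge1$ has exponential moments;
\item by Dembo and Sun \cite{DS}, under a moment of order $p>4$, and for multi-type trees;
\item by A\"\i d\'ekon and de Raph\'elis \cite{AR}, under finite variance, together with the convergence of the trace.
\end{itemize}
For extensions to random environments see \cite{Fa,AR,dR}, and for the return probabilities see Hu \cite{Hu}. These invariance principles come without a rate.

For sums of i.i.d.\ variables, the rate in the invariance principle is described by the theorems of Koml\'os, Major and Tusn\'ady \cite{KMT}. Our main result is an analogue for the biased walk on a fixed tree. Given a coupling of $X$ and $B$, set
$$\err_n=\sup_{0\le s\le n}\Big|\,|X_{\lfloor s\rfloor}|-\sigma|B_s|\,\Big|\,.$$

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. Let $H:[0,\infty)\to[0,\infty)$ be continuous, with $H(x)/x^2$ positive and nondecreasing on $(0,\infty)$. Then the following holds for almost every infinite $\T$.

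\noindent{\rm (a)} If $EH(d)<\infty$, the walk on $\T$ can be coupled with $B$ so that
$$\err_n=O\big(H^{-1}(n)\log^\kappa n\big)\quad a.s.$$

\noindent{\rm (b)} If $EH(d)=\infty$, then under every coupling
$$\limsup_{n\to\infty}\frac{\err_n\,\log^{10}n}{H^{-1}(n)}=\infty\quad a.s.$$

\noindent{\rm (c)} In all cases, under every coupling, $\liminf_n \err_n/\log n>0$ a.s.
\end{theorem}
The choices $H(x)=x^2\exp(x^\gamma)$ and $H(x)=x^p$ give the following.
\begin{corollary}
For almost every infinite tree, a coupling with $\err_n=O(\log^Cn)$ a.s.\ for some constant $C$ exists if and only if $E\exp(d^\gamma)<\infty$ for some $\gamma>0$. For any offspring law of finite variance, the infimum of the exponents $a$ for which $\err_n=O(n^a)$ can be achieved is $1/\sup\{p:Ed^p<\infty\}$.
\end{corollary}
Under the assumptions of \cite{PZ}, the error $o(\sqrt n)$ implicit in the invariance principle thus becomes a power of $\log n$. We do not determine the best power. In particular, we do not know whether the exact rates of \cite{KMT}, namely $O(\log n)$ and $o(n^{1/p})$, hold here. Also, (a) implies the invariance principle only when $E[d^2\log^{2\kappa+1}(d+2)]<\infty$, which is slightly more than is needed in \cite{AR}.

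The proof in \cite{PZ} replaces $|X_n|$ by a martingale. The difference between the two is a sum of $|X_n|$ weakly dependent terms, typically of order $n^{1/4}$, so approximating that martingale does not lead to Theorem \ref{main}. We instead apply the dyadic quantile scheme of \cite{KMT} to the height itself. The difficulty is that the height is not Markov, and has long memory: the walk must come back along the path by which it went out.

The result for bounded degrees, Theorem \ref{bdd}, is stated in Section \ref{sec-bdd} and proved in Sections \ref{sec-proof}--\ref{sec-aux}. Part (a) of Theorem \ref{main} is deduced from it in Section \ref{sec-general}. Parts (b) and (c) are proved in Section \ref{sec-lower}.

\section{A coupling for trees with bounded degrees}\label{sec-bdd}

Let $m^kw_k$ be the size of the $k$-th generation of $\T$, and set
$$W=\lim_kw_k,\quad V=\sup_kw_k\ge1,\quad \Pi_k=w_k+w_{k+1},\quad \eta=EW^2=\sigma^{-2}.$$
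Let $\F_j$ be the $\sigma$-field generated by the tree up to level $j$. If $F$ is a function of a tree, $F(v)$ denotes its value on the subtree $\T_v$ rooted at $v$. The ancestor of $x$ at level $i$ is $x_i$, and each vertex counts as its own ancestor and descendant. We use the harmonic coordinate $S_x=\sum_{i=1}^{|x|}W(x_i)$ of \cite{PZ}.

To remove the reflection, glue two copies of $\T$ at the root and call the result $\TT$. Put $h(x)=|x|$ on the first copy and $h(x)=-|x|$ on the second. The biased walk on $\TT$ projects to the biased walk on $\T$. We denote its quenched law from $x$ by $P_x$, and put $Y_s=h(X_s)$, interpolated linearly. The edge from $x$ to its parent has conductance $m^{-|x|}$, and the reversible measure is
$$\mu(x)=m^{-|x|}(1+d_x/m)\quad(x\neq o),\qquad \mu(o)=2w_1\,.$$
The descendants of $v\ne o$ at distance $j$ have total mass $m^{-|v|}\Pi_j(v)$.

Until the end of Section \ref{sec-aux}, $m>1$ and $C_*$ are fixed, $n$ is a large power of $2$, and the offspring law may depend on $n$, subject to
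$$Ed=m,\qquad Ed^2\le C_*,\qquad d\le D\le n\,.$$
Constants depend only on $m$ and $C_*$. We set
$$K=\lceil\log^6n\rceil,\qquad \EE=\{1/\log n\le w_k\le\log n\mbox{ for all }k\le K\}\in\F_K .$$
A number is {\it negligible} if it is $O(n^{-C})$ for every $C$, uniformly in all parameters. A function $F$ of the tree is negligible if $E[|F|;\EE]$ is. An event concerning the tree and the first $n$ steps of the walk is negligible if its measure under
$$\PP=\GW(d\T)\,{\bf 1}_{\EE}\sum_{|x|\le n}\mu(x)P_x$$
is negligible. This covers the walk from $o$, since $\mu(o)\ge2/\log n$ on $\EE$.

\begin{theorem}\label{bdd}
There is an absolute constant $\kappa_0$ such that, for $\T\in\EE$, the walk on $\TT$ started at $o$ can be coupled with $B$ in such a way that
$$P\Big(\sup_{s\le n}|Y_s-\sigma B_s|>D\log^{\kappa_0}n\Big)$$
is a negligible function of $\T$.
\end{theorem}

We work at time scales $t$ which are powers of $2$, and write
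\begin{equation}\label{scales}
D^2\log^{2C_0}n\le t\le n,\qquad L=\sqrt t,\qquad\Lambda=\lceil L\log n\rceil,\qquad\eps=\sqrt{D/L}\,.
\end{equation}
The symbol $\Ot(a)$ stands for a quantity bounded by $a\log^Cn$, where $C$ is absolute and does not depend on $C_0$. The absolute constant $C_0$ is chosen last, so that all the terms $\Ot(\eps)$ below tend to $0$. For countable families of nonnegative functions of the tree, we write
$$A_i\approx_\delta A'_i\quad\mbox{if}\quad\sum_i\big(|A_i-A'_i|-\Ot(\delta)A'_i\big)^+\mbox{ is negligible.}$$
For $\delta\le\eps$ this relation is symmetric and transitive. It is preserved by summing out indices, by multiplying by subprobability kernels, and by taking conditional expectations given $\F_j$, $j\ge K$.

\begin{lemma}\label{elem}
{\rm (a)} For any $t\le n$, outside a negligible event, $|Y_s-Y_{s'}|\le\Lambda$ for all $s,s'\le n$ with $|s-s'|\le2t$.

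\noindent{\rm (b)} On any tree, if $|x|\le|y|-K$, then the walk from $x$ visits $y$ within $n$ steps with probability at most $nm^{1-K}$.

\noindent{\rm (c)} On any tree, except with negligible probability, each edge joining a vertex of level at least $K$ to its parent is crossed $O(\log^2n)$ times by time $n$.
\end{lemma}
\pf{Lemma \ref{elem}}
Carne's expansion \cite{Ca} of powers of a reversible kernel in Chebyshev polynomials gives, for sets $U,U'$ at distance $\ell$,
\begin{equation}\label{carne}
\sum_{x\in U}\mu(x)P_x(X_s\in U')\le2\sqrt{\mu(U)\mu(U')}\,e^{-\ell^2/2s}.
\end{equation}
Level sets of $h$ have expected mass $2$ and $\mu$ is stationary, so (a) follows. For (b), each step towards $y$ from its $K$-th ancestor leads to $y$ before returning with probability $(1+m+\dots+m^{K-1})^{-1}$. For (c), the walk from the parent of $y$ reaches the $K$-th ancestor of $y$ before $y$ with probability at least $1-1/m$. After that, (b) applies. Now take a union bound over the at most $n$ edges, in the order of their first crossing.
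\qed

\section{Conditional laws and proof of Theorem \ref{bdd}}\label{sec-proof}

The dyadic scheme needs the law of $Y_{jt}$ given all other values of the {\it skeleton} $\bY=(Y_t,Y_{2t},\dots,Y_{Nt})$, $Nt\le n$. A relative error $\delta$ in this law moves its quantiles by about $\delta L$, so we must reach $\delta=\eps^2$. There are three steps.
\begin{itemize}
\item Nearby starting points of the same height give the same law to the entire skeleton, up to a relative error $\eps$ (Proposition \ref{harnack}).
\item By reversibility, the past and the future each contribute one such error. Both errors have mean zero, so only their product survives. This gives a Markov property with error $\eps^2$, see (\ref{factor}).
\item When the starting point is averaged, one step of the skeleton is Gaussian with error $\eps^2$ (Proposition \ref{onestep}).
\end{itemize}

Call a pair of integers $(r,k)$ with $|k|\le n$ {\it admissible} if either $r=0$ and $|k|\le10\Lambda$, or $r\ge1$ and $r+2\Lambda\le|k|\le r+10\Lambda$. Below, $u$ ranges over the vertices of $\TT$ of level $r$. Let $\D(u,k)$ be the set of descendants of $u$ with $h=k$, and put
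$$\mu_u(k)=\mu(\D(u,k)),\qquad P_{u,k}=\frac1{\mu_u(k)}\sum_{x\in\D(u,k)}\mu(x)P_x\,.$$
(If the set is empty, $P_{u,k}$ is an arbitrary law.) For a sequence $\bk=(k_1,\dots,k_N)$ we abbreviate $P_x(\bY=\bk)$ to $P_x(\bk)$.

\begin{proposition}\label{harnack}
For admissible $(r,k)$, as families indexed by $u$, $x\in\D(u,k)$ and $\bk$,
$$\mu(x)P_x(\bk)\approx_\eps\mu(x)P_{u,k}(\bk)\,.$$
\end{proposition}

Let $\varphi$ be the centered normal density of variance $\sigma^2t$. Put $\chi(k)=\mu(h=k)/(2w_K)$ for $|k|<K$, and $\chi(k)=1$ otherwise. On $\EE$, both $\chi$ and $1/\chi$ are $\Ot(1)$.

\begin{proposition}\label{onestep}
Let $(r,k)$ be admissible, and let $k'-k$ be even with $|k'-k|\le\Lambda$. As families indexed by the $u$ on the same side of $\TT$ as $k$ (or $u=o$ if $r=0$),
$$\mu_u(k)\approx_{\eps^2}2m^{-r}W(u)\chi(k),\qquad
\mu_u(k)P_{u,k}(Y_t=k')\approx_{\eps^2}2\mu_u(k)\chi(k')\varphi(k-k')\,.$$
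\end{proposition}
The propositions are proved in Sections \ref{sec-harnack} and \ref{sec-aux}.

\pf{Theorem \ref{bdd}}
If no $t$ satisfies (\ref{scales}), any coupling will do, by Lemma \ref{elem}(a) with $t=n$. So assume that there are such $t$.

For two sequences $\bk,\bk'$, possibly of different lengths, we have
\begin{equation}\label{factor}
\sum_{x\in\D(u,k)}\mu(x)P_x(\bk)P_x(\bk')\approx_{\eps^2}\mu_u(k)P_{u,k}(\bk)P_{u,k}(\bk')\,.
\end{equation}
Indeed, the difference of the two sides equals
$$\sum_{x\in\D(u,k)}\mu(x)\big(P_x(\bk)-P_{u,k}(\bk)\big)\big(P_x(\bk')-P_{u,k}(\bk')\big),$$
and Proposition \ref{harnack} applies to each factor.

Let $t<n$, $N=n/t$, and let $j<N$ be odd. Write $k_-,k,k_+$ for the values of $Y$ at times $(j-1)t$, $jt$, $(j+1)t$. Let $\bk_+$ list the later values of the skeleton, and let $\bk_-$ list the earlier ones in reverse order, down to time $0$. By Lemma \ref{elem}(a) we may assume that $k_-,k,k_+$ are even numbers within $\Lambda$ of each other, and that $|k_-|\le n/2$. Take $r=0$ if $|k_-|\le5\Lambda$, and $r=|k_-|-4\Lambda$ otherwise. Then $r$ is admissible with all three heights and does not depend on $k$.

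The root is the only vertex of height $0$. Hence, by reversibility and (\ref{factor}),
\begin{align*}
\mu(o)P_o(\bk)&=\sum_u\sum_{x\in\D(u,k)}\mu(x)P_x(k_-,\bk_-)P_x(k_+,\bk_+)\\
&\approx_{\eps^2}\sum_u\mu_u(k)P_{u,k}(k_-,\bk_-)P_{u,k}(k_+,\bk_+)\,.
\end{align*}
By Lemma \ref{elem}(a), leaving the subtree of $u$ within $t$ steps is negligible. So we can reverse one step of the skeleton and apply (\ref{factor}) again:
\begin{align*}
\mu_u(k)P_{u,k}(k_\pm,\bk_\pm)&\approx_{\eps^2}\sum_{y\in\D(u,k_\pm)}\mu(y)P_y(Y_t=k)P_y(\bk_\pm)\\
&\approx_{\eps^2}\mu_u(k_\pm)P_{u,k_\pm}(Y_t=k)P_{u,k_\pm}(\bk_\pm)\\
&\approx_{\eps^2}\mu_u(k)P_{u,k}(Y_t=k_\pm)P_{u,k_\pm}(\bk_\pm)\,.
\end{align*}
Substituting this and using Proposition \ref{onestep}, we get
\begin{equation}\label{bridge}
P_o(\bk)\approx_{\eps^2}c\,\chi(k)\,\varphi(k-k_-)\varphi(k-k_+)\,,
\end{equation}
where $c$ depends on $\T$ and on the other coordinates of $\bk$, but not on $k$. A relation of the same form holds after summing out any coordinates other than $k_-,k,k_+$.

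We now construct the coupling. List the time $n$ first, and then the odd multiples of $t$ in $(0,n)$ for $t=n/2,n/4,\dots,t_0$, where $t_0$ is the smallest scale allowed by (\ref{scales}). By L\'evy's construction, $\sigma B_n$ and the variables
$$\sigma B_{jt}-\sigma(B_{(j-1)t}+B_{(j+1)t})/2$$
are independent Gaussians, the latter of variance $\sigma^2t/2$. Generate the values of $Y$ at the listed times in order. Each is drawn from its conditional law given the earlier ones, at the same quantile as the corresponding Gaussian. Then sample the rest of the walk from its conditional law.

Consider the step that generates $Y_{jt}$. Let $\bar k=(k_-+k_+)/2$, and let $G(y)$ be the probability that the corresponding Gaussian exceeds $y$. The product $\varphi(k-k_-)\varphi(k-k_+)$ is proportional to the density of this Gaussian at $k-\bar k$. The factor $\chi$ differs from $1$ at fewer than $2K$ points. Thus (\ref{bridge}) and Markov's inequality give a negligible $R(\T)$ such that, except for histories of total probability $R$,
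$$P_o\big(\pm(Y_{jt}-\bar k)>y\mid\mbox{history}\big)=G(y)\big(1+\Ot(\eps^2)\big)+O(R),\qquad0\le y\le\Lambda/4.$$
For $y\ge0$ and $0\le\Delta\le L$ we have $G(y+\Delta)\le e^{-c\Delta/L}G(y)$ and $G(y-\Delta)\ge e^{c\Delta/L}G(y)$. It follows that $Y_{jt}-\bar k$ is within $\Ot(\eps^2L)=\Ot(D)$ of the Gaussian, unless the quantile is within $O(nR+e^{-c\log^2n})$ of $0$ or $1$. The same argument applies to $Y_n$, by Proposition \ref{onestep} with $r=k=0$ and $t=n$.

Therefore, outside a negligible event, $Y-\sigma B$ at each new time is the average of its values at the two neighbouring times, plus $\Ot(D)$. There are at most $\log_2n$ scales, so $Y-\sigma B=\Ot(D)$ at all multiples of $t_0$. Between consecutive multiples, both processes move by $O(\sqrt{t_0}\log n)=O(D\log^{C_0+1}n)$, outside a negligible event.
\qed

\section{Proof of Proposition \ref{harnack}}\label{sec-harnack}

Let $p_t(x,y;v)$ be the $P_x$-probability that $X_t=y$ and that $v$ is the vertex closest to the root among $X_0,\dots,X_t$. It vanishes unless $v$ is a common ancestor of $x$ and $y$. Put $\vartheta=m^{-K/4}$ and $\psi(\ell)=2\ell\varphi(\ell)/t$, so that $\varphi'=-\eta\psi/2$. The next lemma is proved in Section \ref{sec-aux}.

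\begin{lemma}\label{regular}
There is a set of {\rm regular} vertices, depending on $\T$, whose complement in $\{|x|\le3n\}$ has negligible $\mu$-mass, and such that the following hold on $\EE$.

\noindent{\rm (a)} Let $x$ be regular, $v=x_i$ and $\ell=|x|-i$. Then $V(v)=\Ot(D)$, $|w_j(v)-W(v)|\le\vartheta$ for $K\le j\le4n$, and
$$\sum_{i<j\le|x|}V(x_j)\le K^5(\ell+D),\qquad|S_x-S_v-\eta\ell|\le K^5(\sqrt{\ell D}+D)\,.$$

\noindent{\rm (b)} In the same situation, the walk from $x$ fails to hit $v$ by time $s\geq1$ with probability at most $CK^5(\ell+D)/\sqrt s$.

\noindent{\rm (c)} Let $x,y$ be regular, with common ancestor $v$. Suppose that $\ell=|x|+|y|-2|v|$ is even and at most $100\Lambda$, and put $\hat\ell=(S_x+S_y-2S_v)/\eta$. Then
\begin{align*}
p_t(x,y;v)&=m^{|v|}\mu(y)\big(\psi(\hat\ell)+\Ot(D)\varphi(\ell)/t\big)\qquad(v\ne o),\\
p_t(x,y;o)&=\mu(y)\,\varphi(\hat\ell)\big(1+\Ot(\eps^2)\big)/W\,.
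\end{align*}
\end{lemma}
By stationarity, the event that the walk visits an irregular vertex is negligible. Irregular vertices also contribute negligibly to the approximating sums that we form from (c). This follows from the Cauchy-Schwarz inequality, because the weights in these sums have moments polynomial in $n$ (see (\ref{tail})). Note that in (c), by (a),
\begin{equation}\label{crude}
\hat\ell=\ell+\Ot(\eps L),\quad\varphi(\hat\ell)=\varphi(\ell)(1+\Ot(\eps)),\quad\psi(\hat\ell)=\psi(\ell)+\Ot(\eps L)\varphi(\ell)/t\,.
\end{equation}

The second ingredient is that the law of the skeleton hardly depends on the deep part of the tree. Its proof is given at the end of this section.

\begin{lemma}\label{average}
If $|k|\le n$ and $j\ge|k|+2K$, then the following is negligible:
$$\sum_{h(x)=k}\mu(x)\sum_{\bk}\big|P_x(\bk)-E[P_x(\bk)\mid\F_j]\big|\,.$$
\end{lemma}

\pf{Proposition \ref{harnack}}
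By symmetry assume $k\ge0$. It suffices to find $F(u,\bk)$ with $\mu(x)P_x(\bk)\approx_\eps\mu(x)F(u,\bk)$, since summing over $x$ then allows us to replace $F$ by $P_{u,k}$. We will hide the part of the walker's ancestral line between two levels $\alpha\le r$ and $\beta>k$. The hidden part affects only $\Ot(1)$ steps of the skeleton, each by a factor $1+\Ot(\eps)$.

\smallskip\noindent{\it Step 1: choice of the levels.}
Put $\alpha_0=0$ if $r\le2L$, and $\alpha_0=r-\lfloor L\rfloor$ otherwise. Put $\beta_0=k+2\Lambda$ and $k_0=k$. Call an index $j$ {\it active} for $\bk$ if $k_0,\dots,k_j>\alpha_0$ and $k_j\le\beta_0+3\Lambda$. Call $\bk$ {\it tame} if its increments are at most $\Lambda$ in absolute value and it has at most $M=K^{13}$ active indices.

The event that $\bY$ is not tame is negligible. Indeed, suppose that at an active index the walk is at a regular vertex. By Lemma \ref{regular}(b), it reaches its ancestor of level $(\alpha_0-\Lambda)^+$ within $K^{12}t$ steps with probability at least $1/2$. If this ancestor is not the root, the next skeleton value is at most $\alpha_0$, barring the event excluded in Lemma \ref{elem}(a). If it is the root, the next value is nonpositive with probability at least $1/2$, by symmetry. In both cases there are no further active indices. The probability of $\log^2n$ successive failures is negligible.

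To each tame $\bk$ we assign a level $\alpha$. If $\alpha_0=0$, take $\alpha=0$. Otherwise, take an integer $\alpha\in[\alpha_0,r]$ at distance at least $L/(4M)$ from all $k_j$ with $j$ active. Let ${\cal S}_\alpha$ be the set of tame sequences that are assigned $\alpha$. Let $J$ be the first index with $k_J\le\alpha$, or $J=N$ if there is none.

For an integer $\beta\in[\beta_0,\beta_0+L]$, let ${\cal A}_\beta$ be the event that
$$\min_{jt\le s\le(j+1)t}|X_s|\notin[\beta-K,\beta)\qquad\mbox{for all }j<J.$$
If $\bY$ is tame and the conclusion of Lemma \ref{elem}(a) holds, only active $j$ can violate this condition. Then ${\cal A}_\beta$ fails for at most $MK$ values of $\beta$. Hence $\mu(x)P_x(\bk)$ is $\approx_\eps$ the average over $\beta$ of $\mu(x)P_x(\bk,{\cal A}_\beta)$. We claim that for fixed $\alpha$ and $\beta$, and $\bk\in{\cal S}_\alpha$,
\begin{equation}\label{claim}
\mu(x)E[P_x(\bk,{\cal A}_\beta)\mid\F_\beta]\approx_\eps\mu(x)F_{\alpha,\beta}(u,\bk)
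\end{equation}
for some $F_{\alpha,\beta}$. The proposition follows from (\ref{claim}) by averaging over $\beta$, conditioning on $\F_{\beta_0}$ and using Lemma \ref{average}.

\smallskip\noindent{\it Step 2: the observed process.}
For a vertex $y$ with $h(y)\le\alpha$, put $Z(y)=y$. For $h(y)>\alpha$, put $Z(y)=(h(y),y_\alpha,\tau(y))$. Here $\tau(y)$ is empty if $|y|<\beta$. Otherwise it is the plane tree $\T_{y_\beta}$, cut at depth $3n$, with the position of $y$ marked. The location of $y_\beta$ in $\T$ is not recorded.

Let $Z_j=Z(X_{jt})$ for $j\le J$, and let $Z_{J+1}$ be the rest of the skeleton. Kill this process as soon as ${\cal A}_\beta$ is violated, or the heights seen so far have no extension in ${\cal S}_\alpha$. Note that $Z_0$ depends on $x$ only through $u$.

Let $\G_j$ be generated by $\F_\beta$, the walk up to time $jt$, and the subtrees rooted at the vertices of level $\beta$ that it has visited (in either copy). Given $\G_j$, the other subtrees at level $\beta$ are independent with law $\GW$. We will construct kernels $\Gamma_j$, depending only on $\F_\beta$ and $Z_0,\dots,Z_j$, such that outside a negligible event
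\begin{equation}\label{step}
\big|\PP(Z_{j+1}=\cdot\mid\G_j)-\Gamma_j\big|\le\eps_j\Gamma_j+\rho_j\,.
\end{equation}
Here the measure $\rho_j$ has negligible mass, $\eps_j=\Ot(\eps)$ if $j<J$ is active, and $\eps_j=0$ otherwise. All kernels are understood to be restricted to values that do not cause killing.

\smallskip\noindent{\it Step 3: proof of (\ref{step}).}
For $j=J<N$, the position $y=Z_J$ is known and $|y|\le\beta-K$. By Lemma \ref{elem}(b), the walk returns to one of the revealed subtrees only with negligible probability. So we take $\Gamma_J=E[P_y(\cdot)\mid\F_\beta]$.

Let $j<J$ and $y=X_{jt}$. Fix the next height $k'$, and put $\ell_i=k_j+|k'|-2i$. We split the next $t$ steps according to the vertex $y_i$ closest to the root that they visit. The values $i\in[\beta-K,\beta)$ are killed. For $i\ge\beta$ the walk stays in $\T_{y_\beta}$, so this part of the law of $Z_{j+1}$ is determined exactly by $Z_j$. We include it in $\Gamma_j$. If $j$ is not active, all other parts are negligible and we are done.

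Assume that $j$ is active. Put $\gamma_0=\varphi(\ell_0)/w_K$ and $\gamma_i=m^i\psi(\ell_i)$ for $i\ge1$. By Lemma \ref{regular}(c) and (\ref{crude}), for regular $y$ and $y'$ with $h(y')=k'$,
\begin{equation}\label{ideal}
p_t(y,y';y_i)=\mu(y')\times\begin{cases}\gamma_i+\Ot(\eps L)\,m^i\varphi(\ell_i)/t,&i\ge1,\\ \gamma_0(1+\Ot(\eps)),&i=0.\end{cases}
\end{equation}
The terms with $\ell_i>100\Lambda$, where the lemma does not apply, are negligible on both sides.

If $k'>\alpha$, we need to sum (\ref{ideal}) over $y'$. For $\alpha\le|v|<\beta-K$ and $|v|\le k'$,
\begin{equation}\label{fresh}
E\Big[\sum_{y'\in\D(v,k')}m^{|v|}\mu(y'){\bf 1}_{\{\tau(y')=\tau\}}\,\Big|\,\G_j\Big]=\omega(v)\nu(\tau)+\mbox{error}.
\end{equation}
If $k'<\beta$, then $\omega(v)=\Pi_{k'-|v|}(v)$, $\nu$ is trivial, and there is no error. If $k'\ge\beta$, then $\omega(v)=2w_{\beta-|v|}(v)$. In this case $\nu$ is the probability measure that gives to a cut tree marked at a vertex $z$ of level $k'-\beta$ its $\GW$-probability times $m^{-|z|}(1+d_z/m)/2$. The error comes from the at most $n$ revealed subtrees. Its total mass is $\Ot(nDm^{-K})$, outside a negligible event. In both cases $\omega$ is $\F_\beta$-measurable. Two ranges of $i$ remain.

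{\it The range $i\le\alpha$.} If $i\ge1$, then $\alpha>0$ and $\ell_i\ge k_j-\alpha\ge L/(4M)$. So the relative error in (\ref{ideal}) is $\Ot(\eps)$ throughout this range. For a vertex $v$, let $\gamma(v)$ be the sum of $\gamma_i$ over the levels of the common ancestors of $v$ and $y_\alpha$. We add to $\Gamma_j$ the mass $\mu(y')\gamma(y')$ at $y'$ if $k'\le\alpha$. If $k'>\alpha$, we add the mass $m^{-\alpha}\omega(v)\gamma(v)\nu(\tau)$ at $(k',v,\tau)$, for each $v$ with $h(v)=\alpha$. These masses depend on $y$ only through $Z_j$.

{\it The range $\alpha<i\le i_*=\min(k_j,k',\beta-K-1)$.} This occurs only for $k'>\alpha$, and the ancestor at level $\alpha$ does not change. Write $\ell_*=\ell_{i_*}$. By (\ref{ideal}) and (\ref{fresh}), the mass at $(k',y_\alpha,\tau)$ is $\nu(\tau)$ times
\begin{equation}\label{hidden}
\sum_{\alpha<i\le i_*}\omega(y_i)\big(\psi(\ell_i)+\Ot(\eps L)\varphi(\ell_i)/t\big)=2\varphi(\ell_*)-2\varphi(\ell_\alpha)+\Ot(\eps)\varphi(\ell_*)\,.
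\end{equation}
To see the equality, use Lemma \ref{regular}(a). We have $\omega(y_i)=2W(y_i)+O(\vartheta)$, except for at most $K$ indices, where $\omega(y_i)=\Ot(D)$. The sum of the $\omega(y_i)$ is $\Ot(L)$, and the partial sums of $W(y_i)-\eta$ are $\Ot(\eps L)$. The maximum and the total variation of $\psi$ on $[\ell_*,\ell_\alpha]$ are $\Ot(1/L)\varphi(\ell_*)$. Summation by parts therefore replaces $W(y_i)$ by $\eta$, and comparison with the integral of $\psi$ gives (\ref{hidden}).

We add $2(\varphi(\ell_*)-\varphi(\ell_\alpha))\nu(\tau)$ to $\Gamma_j$ at $(k',y_\alpha,\tau)$. The error in (\ref{hidden}) is allowed by (\ref{step}) if the total mass of $\Gamma_j$ at this point is at least $\nu(\tau)\varphi(\ell_*)/\Ot(1)$. If $\alpha>0$, then $i_*-\alpha\ge L/(4M)$ by the choice of $\alpha$, so that $\varphi(\ell_*)-\varphi(\ell_\alpha)\ge c\varphi(\ell_*)/M^2$. If $\alpha=0$, the first range has contributed $\nu(\tau)\varphi(\ell_0)\omega(o)/w_K\ge\nu(\tau)\varphi(\ell_0)/\Ot(1)$ at the same point, which again suffices. This proves (\ref{step}).

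\smallskip\noindent{\it Step 4: proof of (\ref{claim}).}
If $\Gamma_j$ has mass greater than $1+2\eps_j+1/n$, then (\ref{step}) forces $\rho_j$ to have mass at least $1/(2n)$. Such histories are negligible, and we redefine $\Gamma_j=0$ for them. All masses are now bounded, so the exceptional events can be absorbed into $\rho_j$. By averaging, (\ref{step}) also holds for the conditional law $Q_j$ of $Z_{j+1}$ given $\F_\beta$, $x$ and $Z_0,\dots,Z_j$.

Let $\widetilde Q_j$ be the pointwise median of $Q_j$, $(1-\eps_j)\Gamma_j$ and $(1+\eps_j)\Gamma_j$. Then $|Q_j-\widetilde Q_j|\le\rho_j$. Along every history, $\sum_j\eps_j\le M\Ot(\eps)=\Ot(\eps)$. Hence $\prod_j\widetilde Q_j=(1+\Ot(\eps))\prod_j\Gamma_j$, and any product of consecutive kernels $\widetilde Q_j$ has bounded mass. Replacing the factors one at a time shows that $\prod_jQ_j-\prod_j\widetilde Q_j$ has negligible total variation. Thus (\ref{claim}) holds, with $F_{\alpha,\beta}(u,\bk)$ the sum of $\prod_j\Gamma_j$ over the trajectories of $Z$ with skeleton $\bk$.
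\qed

\pf{Lemma \ref{average}}
As in \cite{BS}, we bound the fluctuations of the quenched law by the overlap of two copies of the walk. Here the two copies are conditioned to have the same skeleton. We regard the walk as a walk on $\T$ with independent signs attached to its excursions from $o$. We restrict $\PP$ to $h(X_0)=k$, and include $X_0$ in all conditionings.

Let $P^j(\bk)=E[P_x(\bk)\mid\F_j]$. This equals $P_x(\bk)$ once $j>|k|+n$, so it suffices to compare $P^j$ with $P^{j+1}$ for $|k|+2K\le j\le|k|+n$. For $|v|=j$, let $I_v$ be the event that $v$ is visited by time $n$. Given $\F_j$, the number $P^{j+1}(\bk)$ is a function of the independent variables $d_v$, $|v|=j$. Moreover, $P^{j+1}(\bk,I_v^c)$ does not depend on $d_v$. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} gives
$${\rm Var}\big(\sqrt{P^{j+1}(\bk)}\mid\F_j\big)\le\sum_{|v|=j}E\Big[\frac{P^{j+1}(\bk,I_v)^2}{P^{j+1}(\bk)}\,\Big|\,\F_j\Big].$$
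By the Cauchy-Schwarz inequality, $E\,{\bf 1}_\EE\sum_x\mu(x)\sum_\bk|P^{j+1}(\bk)-P^j(\bk)|$ is therefore at most $C\sqrt{\Theta}$, where
$$\Theta=\int\sum_{|v|=j}\PP(I_v\mid\bY,\F_{j+1})^2\,d\PP\,.$$
We show that $\Theta$ is negligible.

Let $z$ be a vertex of level $j-K$. Let ${\cal U}_z$ be generated by $\F_{j+1}$ and by the signed walk with its excursions into $\T_z$ cut out, the places of the cuts being kept. The event that $z$ is visited by time $n$ belongs to ${\cal U}_z$. As in Lemma \ref{elem}(b),
\begin{equation}\label{prior}
\PP(I_v\mid{\cal U}_z)\le nm^{1-K}\qquad(v\in\T_z,\ |v|=j).
\end{equation}
Let the {\it record} ${\cal R}_z$ consist of the following data about the first $n$ steps:
\begin{itemize}
\item the times at which the edge from $z$ to its parent is crossed;
\item the skeleton times at which the walk is in $\T_z$ at a level at most $j$, together with these levels;
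\item for each $v'\in\T_z$ of level $j+1$ such that the walk is in $\T_{v'}$ at some skeleton time, the set of times at which the edge from $v'$ to its parent is crossed. The name of $v'$ is not recorded.
\end{itemize}
Condition on ${\cal U}_z$ and on the whole walk up to time $n$, except for its motion inside the subtrees $\T_{v'}$, $v'\in\T_z$, $|v'|=j+1$. This determines $I_v$ and ${\cal R}_z$. The motions in different subtrees are then independent, and the law of each depends only on its crossing times. So the conditional law of $\bY$ is a function of ${\cal U}_z$ and ${\cal R}_z$. It follows that $I_v$ and $\bY$ are independent given ${\cal U}_z$ and ${\cal R}_z$. By Jensen's inequality,
\begin{equation}\label{theta}
\Theta\le\int\sum_z\sum_{v\in\T_z,|v|=j}{\bf 1}_{I_v}\,\PP(I_v\mid{\cal U}_z,{\cal R}_z)\,d\PP\,.
\end{equation}

Outside a negligible event, every record consists of $O(\log^4n)$ integers. To see this, consider the part of $\T_z$ at levels at most $j$. From a regular vertex of this part, the walk reaches the $K$-th ancestor of $z$ within $t$ steps with probability at least $1/2$, by Lemma \ref{regular}(b). By Lemma \ref{elem}(b), its return is then negligible. So, for all visited $z$, this part is visited during $O(\log^2n)$ of the intervals $[it,(i+1)t]$. Distinct $v'$ in the third item correspond to distinct such intervals, namely those ending at the first skeleton time spent in $\T_{v'}$. Each set of crossing times has size $O(\log^2n)$, by Lemma \ref{elem}(c).

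The number of such short records is $\exp(O(\log^5n))\le m^{K/4}$. Given ${\cal U}_z$, the short records of conditional probability less than $m^{-K/2}$ have total probability at most $m^{-K/4}$. For every other short record, (\ref{prior}) gives $\PP(I_v\mid{\cal U}_z,{\cal R}_z)\le nm^{1-K/2}$. At most $n$ vertices $z$ and $n$ vertices $v$ are visited, so (\ref{theta}) is negligible.
\qed

\section{Auxiliary computations and proof of Proposition \ref{onestep}}\label{sec-aux}

For a function $F$ of the tree, let $AF=m^{-1}\sum_{|v|=1}F(v)$, and put $q=1+d_o/m$. Then $AW=W$, $A^k1=w_k$ and $A^kq=\Pi_k$. If $EF=0$, then $\|AF\|_2=m^{-1/2}\|F\|_2$. Hence, for any $F\in L^2$,
\begin{equation}\label{lln}
\|A^iF-W\,EF\|_2\le Cm^{-i/2}\|F\|_2\,.
\end{equation}
We have $EV^2\le4\eta\le C$ by Doob's inequality. Further,
\begin{equation}\label{tail}
\GW(V>yD)\le Ce^{-cy}\,.
\end{equation}
Indeed, $\log Ee^{sd}\le ms+C_*s^2$ for $0\le s\le1/D$. By induction on $k$, this gives $\log Ee^{sw_k}\le s+Cs^2$ for $0\le s\le c/D$, and (\ref{tail}) follows from the maximal inequality.

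\medskip\noindent{\bf Generating functions.}
Let $z=1+\zeta$, with $0<|\zeta|\le1$ and $|\arg\zeta|\le3\pi/4$, and put $\theta=\sqrt{2\zeta/\eta}$. Let $f(v)$ be the expectation of $z^{-\tau}$, where $\tau$ is the time taken by the walk from $v$ to reach the parent of $v$. By reversibility, this continues analytically to $z\notin[-1,1]$. It is a function of $\T_v$, which defines $f$ for any tree. Write $f=1/(1+a)$ and $b=1-f=af$. Decomposing on the first step gives
\begin{equation}\label{rec}
a=\zeta q+Ab=\zeta q+Aa-A(ab)\,.
\end{equation}
For real $\zeta$, an equivalent recursion is studied in \cite{Hu}, as is the identity $E[ab]=2\zeta$ used below. We claim that
\begin{equation}\label{abound}
\arg a\mbox{ lies between $0$ and }\arg\zeta,\qquad|f|\le\sqrt2,\qquad|a|\le C|\theta|V\,.
\end{equation}
Consider the bilinear form
$${\cal B}_\zeta(g,g')=\sum_{x\ne o}m^{-|x|}\nabla g(x)\nabla g'(x)+\zeta\sum_xm^{-|x|}q(x)g(x)g'(x)$$
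on $\T$, where $\nabla$ is the increment from the parent. The function $g(x)=\prod_{i=1}^{|x|}f(x_i)$ is a multiple of a Green function, so it is square integrable. By (\ref{rec}), ${\cal B}_\zeta(g,g')=ag'(o)$. Taking $g'=\bar g$ gives the first two claims, and also $|a|\ge c{\cal B}_{|\zeta|}(g,\bar g)$. Taking $g'(x)=e^{-|\theta||x|}$ and using the Cauchy-Schwarz inequality then gives $|a|\le C{\cal B}_{|\zeta|}(g',g')\le C|\theta|V$.

Next we find $Ea$. Taking expectations in (\ref{rec}) gives $E[ab]=2\zeta$ and $Ea=Eb+2\zeta$. Both $a^2$ and $b^2$ equal $ab+O(|a|^3)$, and
$$Ea^2+O(|\theta|^3)=E(Ab)^2=m^{-1}Eb^2+\eta(1-m^{-1})(Eb)^2.$$
By (\ref{tail}), $EV^3=\Ot(D)$, and so $(Ea)^2=\theta^2+\Ot(D)|\theta|^3$. The angle between $Ea$ and $\theta$ is acute, whence
\begin{equation}\label{mean}
Ea=\theta+\Ot(D)|\zeta|\,.
\end{equation}

\medskip\noindent{\bf Good trees.}
Let $\Sigma=\{\zeta:n^{-2}\le|\zeta|\le1/2,\ |\arg\zeta|\le2\pi/3\}$. Call a tree {\it good} if:
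\begin{itemize}
\item[(G1)] $V(y)\le K^2D$ for all $|y|\le K$;
\item[(G2)] $|A^iF-W\,EF|\le\vartheta$ for $K\le i\le4n$, whenever $F$ is one of $1$, $V^2$, $W\Pi_j$, $\Pi_j\Pi_{j'}$ with $j,j'\le4n$;
\item[(G3)] $A^i(V-\max_{k\le K}w_k)\le1$ for $0\le i\le K$;
\item[(G4)] $|A^Ka-W\,Ea|\le\vartheta$ for all $\zeta\in\Sigma$.
\end{itemize}
The probability that $\T$ is not good is negligible. For (G1) this follows from (\ref{tail}), for (G2) from (\ref{lln}), and for (G3) from $E\sup_{k\ge K}|w_k-w_K|\le Cm^{-K/2}$. For (G4) use (\ref{lln}), together with the mean value inequality for analytic functions on discs of radius $cn^{-2}$.

Let $\T$ be good. By (G3), $A^iV\le(K+2)V$ for $i\le K$, and so by (G1)
\begin{equation}\label{vsq}
A^i(V^2)=\Ot(D)V\qquad(i\le K).
\end{equation}
Iterating (\ref{rec}) gives $a=\zeta\sum_{i<K}\Pi_i+A^Ka-\sum_{i=1}^KA^i(ab)$. By (\ref{abound}), (\ref{mean}), (\ref{vsq}) and (G4),
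\begin{equation}\label{aexp}
a=\theta W+\Ot(D)V|\zeta|\qquad(\zeta\in\Sigma).
\end{equation}
Also, for $j\le3n$,
\begin{equation}\label{linear}
\sum_{|y|=j}m^{-j}q(y)(S_y-\eta j)=\sum_{i=1}^j\big(A^i(W\Pi_{j-i})-\eta\Pi_j\big)=\Ot(D)V\,.
\end{equation}
Indeed, $E[W\Pi_{j-i}]=2\eta+O(m^{i-j})$, so by (G2) the terms with $K\le i\le j-K$ are $O(\vartheta V)$. The other terms number at most $2K$, and each is $\Ot(D)V$ by (G1) or (G2). Finally, a good tree in $\EE$ has $V=\Ot(1)$ and $1/W=\Ot(1)$.

\pf{Lemma \ref{regular}}
Call $x$ regular if $\T_v$ is good for every ancestor $v$ of $x$, and the two displayed inequalities in (a) hold for every such $v$. Then (a) holds by definition.

To bound the mass of irregular vertices of level $k$, use the probability measure $\GW(d\T)\,m^{-k}\sum_{|x|=k}\delta_x$, and note that $q(x)\le1+D$. Under this measure, the families of subtrees branching off the ancestral line of $x$ at different levels are independent of each other and of $\T_x$, see \cite{LPP}. The tree $\T_{x_i}$ has law $w_{k-i}\,d\GW$, so it is good outside a negligible event. If it is good, then $W(x_i)$ and $V(x_i)$ are within $\vartheta$ and $1$, respectively, of
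$$\min(w_K(x_i),K^2D)\qquad\mbox{and}\qquad\min\Big(\max_{j\le K}w_j(x_i),K^2D\Big).$$
These are $K$-dependent sequences with means $O(1)$ and variances $O(K^2D)$. For $i\le k-K$, the mean of the first is $\eta$ up to a negligible error. Bernstein's inequality, applied to each residue class modulo $K+1$, shows that the two inequalities in (a) fail with negligible probability.

For (b), take $\zeta=1/s$. The probability in question is at most
$$2\Big(1-\prod_{i<j\le|x|}f(x_j)\Big)\le2\sum_{i<j\le|x|}a(x_j),$$
and (\ref{abound}) applies.

We turn to (c). Let $\Phi$ be the product of $f$ over the path from $v$ to $x$ and over the path from $v$ to $y$, with $v$ excluded from both. Decomposing at the first and last visits to $v$ and using reversibility, we find
\begin{equation}\label{green}
\sum_sz^{-s-1}p_s(x,y;v)=\begin{cases}m^{|v|}\mu(y)\,f(v)\,\Phi,&v\ne o,\\ \mu(y)\,\Phi/(2(a(o)-\zeta)),&v=o.\end{cases}
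\end{equation}
The left side is a difference of two Green functions of killed walks. So it is analytic off $[-1,1]$, and bounded by $2\sqrt{\mu(y)/\mu(x)}/{\rm dist}(z,[-1,1])$.

Let $v'$ be $v$ or a vertex of the two paths, and let $\zeta\in\Sigma$. If $|\theta|V(v')\le c$, then (\ref{aexp}) gives
$$\log f(v')=-\theta W(v')+\Ot(D)V(v')|\zeta|.$$
Otherwise, $\log|f(v')|\le\log\sqrt2\le CV(v')^2|\zeta|$. The sum of the $V(v')$ is $\Ot(L)$. Hence
\begin{equation}\label{phibound}
|\Phi|\le\exp(\Ot(LD)|\zeta|)\qquad(\zeta\in\Sigma),
\end{equation}
while for $\zeta\in\Sigma$ with $|\zeta|=\Ot(1/t)$,
\begin{equation}\label{phiexp}
\Phi=e^{-\eta\theta\hat\ell}(1+\Ot(\eps^2)),\qquad f(v)=1+\Ot(\eps^2),\qquad a(o)-\zeta=\theta W(1+\Ot(\eps^2)).
\end{equation}

We multiply (\ref{green}) by $z^t/(2\pi i)$ and integrate around $[-1,1]$. Write $\zeta=\xi^2/t$ and $\xi_*=\hat\ell\sqrt{\eta/2t}=O(\log n)$, so that $t\zeta-\eta\theta\hat\ell=\xi^2-2\xi_*\xi$. Let $\xi$ run along the segment ${\rm Re}\,\xi=\max(1,\xi_*)$, $|\arg\xi|\le\pi/3$, continued by the rays $\arg\xi=\pm\pi/3$ until $|\zeta|=1/2$. Add the image of this path under $z\mapsto-z$, which by parity contributes the same amount. Close the contour with two arcs of the circle $|z|=\sqrt3/2$.

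After division by $m^{|v|}\mu(y)$, the arcs contribute $O(m^{\ell/2}e^{-ct})$. On the rays, $|z|^t\le e^{-t|\zeta|/4}$, and $1/|a(o)-\zeta|\le C/(\mu(o)|\zeta|)$. So by (\ref{phibound}) the part $|\xi|>\log^2n$ contributes $O(e^{-c\log^4n})$. Both contributions are negligible compared with $\varphi(\ell)/t$.

On the remaining part, (\ref{phiexp}) applies and $z^t=e^{t\zeta}(1+\Ot(1/t))$. This part has length $\Ot(1/t)$ in the variable $\zeta$, and on it $|e^{\xi^2-2\xi_*\xi}|\le e^{1-\xi_*^2}\le CL\varphi(\ell)$. The error terms thus contribute $\Ot(\eps^2L)\varphi(\ell)/t=\Ot(D)\varphi(\ell)/t$ if $v\ne o$. If $v=o$ there is an additional factor $\Ot(L)$. The main terms, after extending the rays to infinity, are the standard Laplace inversions
$$\frac1{2\pi i}\int e^{t\zeta-\eta\theta\hat\ell}\,d\zeta=\frac{\psi(\hat\ell)}2,\qquad\frac1{2\pi i}\int e^{t\zeta-\eta\theta\hat\ell}\,\frac{d\zeta}\theta=\varphi(\hat\ell)\,.$$
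This proves (c).
\qed

\pf{Proposition \ref{onestep}}
We may assume that $k\ge0$ and that $\T$ and $\T_u$ are good, and we omit negligible terms. The first assertion follows from (G2) with $F=1$.

For the second, put $\ell_i=k+|k'|-2i$. Fix $v\ne o$ of level $i\le\min(k,k')$ with $\T_v$ good. We sum $\mu(x)p_t(x,y;v)$ over $x\in\D(v,k)$ and $y\in\D(v,k')$, using Lemma \ref{regular}(c). On the relevant range, $\psi'=\Ot(1)\varphi/t$ and $\psi''=\Ot(1/L)\varphi/t$. Since $(\hat\ell-\ell_i)^2=\Ot(LD)$,
$$\psi(\hat\ell)=\psi(\ell_i)+\psi'(\ell_i)(\hat\ell-\ell_i)+\Ot(D)\varphi(\ell_i)/t\,.$$
The linear term is summed by means of (\ref{linear}), applied to $\T_v$. The result is
\begin{equation}\label{perv}
m^{-i}\Big(\Pi_{k-i}(v)\Pi_{k'-i}(v)\,\psi(\ell_i)+\Ot(D)V(v)^2\varphi(\ell_i)/t\Big).
\end{equation}
For $i\ge r+K$, we sum (\ref{perv}) over the descendants $v$ of $u$ at level $i$, using (G2) for $\T_u$. We have $E[\Pi_j\Pi_{j'}]=4\eta+O(m^{-\min(j,j')})$ and $\psi(\ell_i)=\Ot(1/L)\varphi(k-k')$. Summing also over the $O(\Lambda)$ values of $i$, and comparing with the integral of $\psi$, we obtain for $k,k'>0$
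\begin{equation}\label{total}
4m^{-r}W(u)\Big(\varphi(k-k')-\varphi(\ell_r)+\Ot(\eps^2)\varphi(k-k')\Big).
\end{equation}
If $r\ge1$, then $\varphi(\ell_r)$ is negligible. So are the terms with $i<r+K$, by Lemma \ref{elem}(a). This proves the assertion for $r\ge1$.

Let $r=0$. By (\ref{vsq}) and (\ref{perv}), the levels $1\le i<K$ contribute $\Ot(\eps^2)\varphi(k-k')$, which is absorbed in (\ref{total}). For $v=o$, we expand $\varphi(\hat\ell)$ around $\ell_0$ in the same way and use (\ref{linear}). This gives
$$\frac{\mu_o(k)\mu_o(k')}W\,\varphi(\ell_0)(1+\Ot(\eps^2))=4W\chi(k)\chi(k')\varphi(\ell_0)(1+\Ot(\eps^2)).$$
If $k=0$ or $k'\le0$, this is the only term, and $\ell_0=|k-k'|$. Otherwise we add it to (\ref{total}). Then either $\chi(k)\chi(k')=1$, or else $\min(k,k')<K$ and $\varphi(k-k')-\varphi(\ell_0)=\Ot(1/L)\varphi(k-k')$. In all cases the sum is $4W\chi(k)\chi(k')\varphi(k-k')(1+\Ot(\eps^2))$, as required.
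\qed

\section{From bounded to general degrees: Proof of Theorem \ref{main}(a)}\label{sec-general}

We return to a fixed offspring law, with $EH(d)<\infty$. The assumption on $H$ implies that $H^{-1}(yn)\le\sqrt y\,H^{-1}(n)$ for $y\ge1$. In particular, $H^{-1}(n)=O(\sqrt n)$.

\begin{lemma}\label{finite}
Let $\Delta_n=H^{-1}(n)\log^{\kappa_0+3}n$. For almost every infinite $\T$ and every sufficiently large power of two $n$, there is a coupling with
$$P\Big(\sup_{s\le n}|Y_s-\sigma B_s|>\Delta_n\Big)\le\frac1{\log^2n}\,.$$
\end{lemma}
\pf{Lemma \ref{finite}}
Let $D=\lceil H^{-1}(n\log^4n)\rceil$. Then $E[d^i;d>D]\le CD^i/H(D)$ for $i=0,1,2$. Let $d'=D$ on an independent event of probability $E(d-D)^+/(D-E\min(d,D))$, and $d'=\min(d,D)$ otherwise. Then $d'\le D$ and $Ed'=m$. Since $H(D)\ge n\log^4n$ and $H(D)\ge cD^2$,
$$P(d\ne d')\le\frac C{n\log^4n},\qquad E|d-d'|\le\frac C{\sqrt n},\qquad|Ed^2-Ed'^2|\le C\min\Big(1,\frac D{\sqrt n}\Big).$$

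Build $\T$ and a tree $\T'$ on the same set of Ulam-Harris labels, from independent copies of the pair $(d,d')$. The normalized generation sizes satisfy $E|w_k-w'_k|\le Ck/\sqrt n$. By the Borel-Cantelli lemma along powers of two, almost surely on survival of $\T$, we have $\T'\in\EE$ for all large $n$. For the same reason, the probability in Theorem \ref{bdd} for $\T'$ is eventually at most $1/n$.

The walks on the two doubled trees can be made to agree until they reach a label with $d_v\ne d'_v$. The pairs found at successively discovered labels are i.i.d. So the quenched probability $\delta_n$ that the walks disagree by time $n$ has mean $O(\log^{-4}n)$. Therefore $\sum_jj^2\delta_{2^j}<\infty$ almost surely, and $\delta_n=o(\log^{-2}n)$.

Finally, the constant $\sigma'$ for $d'$ satisfies $|\sigma-\sigma'|\le CD/\sqrt n$. Replacing $\sigma'$ by $\sigma$ costs $O(D\log n)$, except with negligible probability. Since $D=O(H^{-1}(n)\log^2n)$, the lemma follows (we may assume $\kappa_0\ge1$).
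\qed

It remains to combine these couplings into one. Fix a tree as in Lemma \ref{finite}. For large $j$, let $n_j$ be a power of two in $[j^42^j,2j^42^j]$, and write $\Delta(j)=\Delta_{n_j}$. Say that $j$ is {\it retained} if $j^4\Delta(j)^2\le2^j$.

For each retained $j$, take an independent copy $(Y^j,B^j)$ of the coupling with horizon $n_j$. Let $\tau_j$ and $\tau'_j$ be the first zeros of $Y^j$ and $B^j$ after time $2^j$. Let $s_j$ be the first time after $2^j$ at which $\sigma|B^j|\le\Delta(j)$. Let $s'_j$ be the first time by which, after $s_j$, the process $\sigma B^j$ has visited both $\pm2\Delta(j)$. With probability $1-O(j^{-2})$, all of the following hold:
\begin{itemize}
\item the error up to time $n_j$ is at most $\Delta(j)$;
\item $s_j\le n_j/2$ and $s'_j-s_j\le j^4\Delta(j)^2$;
\item $|B^j|\le j^3\Delta(j)$ on $[s_j,s'_j]$.
\end{itemize}
On this event, $\tau_j$ and $\tau'_j$ lie in $[s_j,s'_j]$. Almost surely the event holds for all large retained $j$.

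Concatenate the walks stopped at $\tau_j$, and the Brownian motions stopped at $\tau'_j$. If only finitely many $j$ are retained, continue independently afterwards. By recurrence and the strong Markov property, we obtain a biased walk on $\TT$ and a Brownian motion $B$. During the first $j$ pieces, the two clocks differ by $O(j^5\Delta(j)^2)$. Almost surely, the increments of $B$ over intervals of length $\ell\ge1$ in $[0,Cn_j]$ are $O(\sqrt{\ell j})$. So on these pieces $|Y_s-\sigma B_s|=O(j^3\Delta(j))$.

Given a large $s$, let $j=\lceil\log_2s\rceil$. If $j$ is retained, then $s$ falls in a piece of index at most $j$, and the last bound applies. If not, then $\Delta(j)\ge\sqrt s/j^2$, while $|Y_s|+|B_s|=O(\sqrt s\log s)$ almost surely, by (\ref{carne}) and the Borel-Cantelli lemma. In both cases
$$|Y_s-\sigma B_s|=O(j^3\Delta(j))=O(H^{-1}(s)\log^{\kappa_0+8}s).$$
This proves Theorem \ref{main}(a).
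\qed

\section{The lower bounds}\label{sec-lower}

\pf{Theorem \ref{main}(b)}
A vertex of large degree acts for some time as a reflecting barrier, and Brownian motion cannot imitate this.

Let $n=2^j$. If $H^{-1}(n)\le\log^9n$ for infinitely many such $n$, the claim holds because $\err_n\ge\err_1>0$. Otherwise put $\Delta=\lceil H^{-1}(n)/\log^9n\rceil$. Let $\Omega_n$ be the event that, for some $k\ge2\Delta$, there is a subinterval of $[0,n]$ in which $|X|$ stays at or above $k$ and makes at least $\log^2n$ round trips from $k$ to $k+4\Delta$.

If $\Omega_n$ occurs and $\err_n\le\Delta$, then $\sigma|B|$ crosses from $k+\Delta$ to $k+3\Delta$ at least $\log^2n$ times without going below $k-\Delta$. Each crossing has conditional probability $1/2$. A union bound over $k$ and the integer starting times shows that almost surely this happens for only finitely many $j$. It is therefore enough to show that the annealed probability of $\Omega_n$, given survival, tends to $1$ along a subsequence. Then $\Omega_n$ occurs infinitely often almost surely, and so does $\err_n>\Delta$.

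Let $y_j=2^j/j^6$ and $D=H^{-1}(y_j)\ge H^{-1}(n)/j^3$. Since $EH(d)=\infty$, we have $\sum_jy_jP(d\ge D)=\infty$. So $P(d\ge D)\ge j^4/n$ along a subsequence, to which we restrict.

We use the invariance principle of \cite{AR} recalled in the introduction. (An extra vertex is attached to the root there, which does not affect the statement.) Given survival, with probability tending to $1$, the walk spends at least $n/4$ of its first $n/2$ steps at levels above $\sqrt n/\log n$. By Lemma \ref{elem}(c), it then discovers at least $n/\log^3n$ vertices at such levels. Under the unconditioned annealed law, the degrees of these vertices are i.i.d.\ in order of discovery. So, with probability tending to $1$, one of them has degree at least $D$. Let $v$ be the first such vertex, and note that $|v|\ge2\Delta$.

Put $N=\lceil\Delta\log^3n\rceil$, which is $o(D)$ and $o(\sqrt n)$. With probability tending to $1$, the first $N$ departures from $v$ all go to children of $v$, and at least $N/2$ of these children are distinct. The first excursions into distinct children are i.i.d.

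Each such excursion reaches level $|v|+4\Delta$ with probability at least $c/\Delta$. Indeed, in a tree with an edge of conductance $1$ attached to the root, the unit flow $m^{-|y|}W(y)/W$ has energy $W^{-2}\sum_{i\le4\Delta}A^i(W^2)$ up to level $4\Delta$. By Markov's inequality this is at most $C\Delta$ with probability at least $c$, and Thomson's principle applies. Hence at least $\log^2n$ of the excursions reach that level, with probability tending to $1$.

Finally, the duration $\tau$ of any one of the $N$ excursions satisfies $E\min(\tau/n,1)\le C/\sqrt n$. This follows from (\ref{abound}) with $\zeta=1/n$, whose proof did not use bounded degrees. Since $N=o(\sqrt n)$, the total duration is less than $n/2$ with probability tending to $1$. Then $\Omega_n$ occurs with $k=|v|$.
\qed

\pf{Theorem \ref{main}(c)}
Fix $0<c<\sigma^2/4$, and divide $[0,n]$ into intervals of length $\lceil c\log n\rceil$. On each of them, the increment of $B$ exceeds $\sqrt c\log n$ with probability $n^{-1/2+o(1)}$, independently. So almost surely, for all large $n$, this happens on some interval. There $\sigma|B|$ oscillates by at least $\frac12\sigma\sqrt c\log n$, whereas $|X|$ oscillates by at most $c\log n+1$.
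\qed

\end{document}
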